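\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\P{\mathbb P}
\def\A{\mathbf A}\def\un{\mathbf 1}\def\e{\mathbf e}\def\x{\mathbf x}\def\eps{\varepsilon}
\def\cL{\mathcal L}\def\cB{\mathcal B}\def\cM{\mathcal M}\def\cG{\mathcal G}\def\cP{\mathcal P}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\spn}{span}\DeclareMathOperator{\conv}{conv}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Error terms in Manin's conjecture on toric varieties\\ with different heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
For every split projective toric variety over $\Q$ and every height defined by an elliptic polynomial, we prove Manin's asymptotic formula with a positive leading constant, secondary terms and an explicit power saving. We continue the height zeta function to an explicit strip. When smooth weights are allowed, its width is optimal up to a factor $2$ for every such variety. For several families of hypersurfaces we determine the best possible saving.}

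\section{Introduction and description of the problem}

Let $\A=(a_{i,j})$ be an integer matrix with $n+1$ columns, of rank less than $n$, each of whose rows has sum zero. Put
$$U(\A)=\Big\{\x\in\P^n(\Q):\ x_1\cdots x_{n+1}\ne0,\ \prod_jx_j^{a_{i,j}}=1\ \text{for all }i\Big\}.$$
The projective toric variety $X(\A)$ given by these equations need not be smooth or normal.

Throughout, $P$ is a finite sum of monomials in $X_1,\dots,X_{n+1}$ with positive coefficients and nonnegative real exponents. It is homogeneous of degree $d>0$ and \emph{elliptic}, which here means that each $X_i^d$ occurs in it. For coprime integer coordinates set $H_P(\x)=P(|x_1|,\dots,|x_{n+1}|)^{1/d}$. A strong form of Manin's conjecture predicts that
\begin{equation}\label{manin}
N_P(t):=\#\{\x\in U(\A):H_P(\x)\le t\}=t^{\iota}Q(\log t)+O(t^{\iota-\theta}),
\end{equation}
with $\theta>0$ and $\deg Q=b-1$, where $\iota$ and $b$ depend only on $\A$.

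For the standard toric heights the leading term is due to Batyrev and Tschinkel \cite{BT96,BT98}. Error terms were obtained by Salberger \cite{Sal}, and with a power saving by de la Bret\`eche \cite{Br01} and by Chambert-Loir and Tschinkel \cite{CLT}. Moerman \cite{Moe} has proved a power saving, with the exact degree of $Q$, for the standard height of any big and nef class, and he computes the constant in the adjoint rigid case. For continuous metrics on the anticanonical bundle the leading term is contained in \cite{TTT}.

The heights $H_P$ were treated by Essouabri \cite[Theorem 1]{Ess}. He proves \eqref{manin} with $\deg Q\le b-1$ when a certain face $\mathcal F_0$ of a Newton polyhedron is compact. He obtains $\deg Q=b-1$ when in addition $\dim\mathcal F_0=\dim X(\A)$; otherwise his theorem allows $Q=0$.

None of these general theorems specifies $\theta$. More is known for the surface $x_1x_2x_3=x_4^3$ with the height $\max|x_i|$. De la Bret\`eche \cite{Br98} obtained $\theta=1/8$, and his conditional analysis with Swinnerton-Dyer \cite{BSD} exhibits a secondary term of order $t^{9/11}$ and poles coming from the zeros of $\zeta$.

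Our aim is to remove both hypotheses of \cite{Ess} and to find how large the saving can be. We attach to $\A$ two numbers $\iota',\tau<\iota$, defined by linear programming. Theorem 1 gives \eqref{manin}, with $\deg Q=b-1$, for all $\A$, all $P$ and all $\theta<\iota-\max(\iota',\tau)$. Theorem 2 shows that $\iota$ is the only singularity of the height zeta function in $\Re s>\iota'$. Theorem 3 goes in the opposite direction: for the weighted zeta functions of \emph{any} $X(\A)$, the width $\iota-\iota'$ can at most be doubled. It also gives criteria for exact optimality, which Theorem 4 applies to hypersurfaces. We do not find the best $\theta$ for every $\A$; Remark 3 explains the obstacle.

Several ingredients are borrowed. The Fourier integral for the height zeta function is that of \cite{BT96,BT98,CLT}. The extraction of zeta factors from an Euler product goes back to Estermann and Dahlquist; see \cite{BEL} for several variables. Our partial fractions are in the spirit of Brion and Vergne \cite{BV}, and linear programming duality was used for toric varieties in \cite{PS}. Summing over the largest variable is Dirichlet's device. Uniform boundedness is a familiar way of proving that Tauberian remainders are sharp.

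Section 2 contains the definitions, \S3 the statements and \S4 the proofs. The classical results we use are stated in the Appendix.

\section{Notations and preliminaries}
\subsection{Notations}
\begin{enumerate}
\item We write $\un=(1,\dots,1)$ and $|y|=\sum|y_i|$, and $(\e_i)$ is the standard basis. The letter $p$ denotes a prime. The supremum of the real parts of the zeros of $\zeta$ is $\Theta\in[\frac12,1]$.

\item We put $V=\ker\A\subset\R^{n+1}$, $\bar V=V/\R\un$, $K=V\cap\R_+^{n+1}$, $\Gamma=K\cap\Z^{n+1}$, and
$$T=\{\nu\in\Gamma:\min_i\nu_i=0\},\qquad T^*=T\setminus\{0\}.$$
The open cone of forms $w\in V^*$ that are positive on $K\setminus\{0\}$ is $K^\circ$.

\item The Laplace transform is $\hat f(w)=\int f(y)e^{-w(y)}dy$. A function has \emph{moderate growth} if it is polynomially bounded as the imaginary part tends to infinity, locally uniformly in the real part. \emph{Rapid decay} is meant with the same uniformity.

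\item A \emph{weight} is a smooth function $\chi$ on $\bar V$ which is bounded together with each of its derivatives. Weights form a Fr\'echet space $\cB$. Writing $\chi(\x)=\chi((\log|x_i|)_i)$, we set
$$N_{P,\chi}(t)=\sum_{\x\in U(\A),\ H_P(\x)\le t}\chi(\x),\qquad Z_{P,\chi}(s)=\sum_{\x\in U(\A)}\chi(\x)H_P(\x)^{-s}.$$

\item Let $h(y)=d^{-1}\log P(e^{y_1},\dots,e^{y_{n+1}})$. Then $h(y+v\un)=h(y)+v$ and $h(y)=\max y_i+O(1)$. Each $\partial_ih$ is a positive combination of quotients (monomial)$/P$. Hence
\begin{equation}\label{h}
|\partial^\alpha\partial_ih|\ll_\alpha\partial_ih,\qquad\sum_i\partial_ih=1,\qquad\partial_ih\gg1\ \text{ where }y_i\ge\max_jy_j-O(1).
\end{equation}

\item Let $\mu$ be the counting measure on the points $(\log x_i)_i\in V$ with $\x\in\N^{n+1}$ primitive. Each of them corresponds to $c(\A)=\frac12\#\{\epsilon\in\{\pm1\}^{n+1}:\prod_j\epsilon_j^{a_{i,j}}=1\ \forall i\}$ points of $U(\A)$. The Laplace transform of $\mu$ is
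$$E(w)=\prod_pF_p(w),\qquad F_p(w)=\sum_{\nu\in T}p^{-w(\nu)}.$$
\end{enumerate}

\subsection{Preliminaries on the polyhedron}
As in \cite{Ess}, let $\mathcal F_0$ be the smallest face of $\conv(T^*)+\R_+^{n+1}$ that meets the diagonal, and let $\un/\iota$ be the point of intersection. Choose a linear form which is $\ge1$ on this polyhedron and equals $1$ exactly on $\mathcal F_0$. Let $w^0$ be its restriction to $V$, so that $w^0(\un)=\iota$. Put
$$S=\mathcal F_0\cap T^*,\qquad W=\spn S,\qquad b=\#S-\dim\mathcal F_0.$$

\emph{The face $\mathcal F_0$ is always compact.} Indeed $T^*$ generates the cone $K$, so $w^0\in K^\circ$. Therefore $w^0$ is also the restriction of a form with strictly positive coefficients. That form cuts out a compact face containing $\un/\iota$, and hence containing $\mathcal F_0$. It follows that $\mathcal F_0=\conv S$, and that $\un$ is a combination of all the elements of $S$ with positive coefficients.

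Define integers $m(\ell)$ by the formal identity
$$\sum_{\nu\in T}X^\nu=\prod_{\ell\in\Gamma\setminus\{0\}}(1-X^\ell)^{-m(\ell)}.$$
If $m(\ell)\ne0$, then $\ell$ is a sum of elements of $T^*$. Since $w^0\ge1$ on $T^*$,
\begin{equation}\label{m}
\text{for }w^0(\ell)<2,\qquad m(\ell)=1\ \text{ if }\ell\in T^*,\qquad m(\ell)=0\ \text{ otherwise}.
\end{equation}

\subsection{Construction of three exponents}
A \emph{marked vector} is a pair $(\ell,c)$ of one of the following three types:
\begin{enumerate}
\item $(\ell,1)$ with $m(\ell)>0$; it is called \emph{polar}, and \emph{principal} if $\ell\in S$;
\item $(\ell,\Theta)$ with $m(\ell)<0$;
\item $(\ell,0)$ with $\ell$ the primitive generator of an edge of $K$.
\end{enumerate}
A \emph{decomposition} is an identity $\un=\sum\lambda_j\ell_j$ with all $\lambda_j>0$, where the $(\ell_j,c_j)$ are marked vectors and the $\ell_j$ are linearly independent. Its \emph{value} is $\sum\lambda_jc_j$. It is polar, or principal, if all its members are. Principal decompositions have value $\iota$. The first two exponents are
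$$\iota'=\sup\{\text{values of non-principal decompositions}\},\qquad
\kappa=\sup\{\text{values of non-polar decompositions}\}.$$

Call $w\in K^\circ$ \emph{$i$-admissible} if every $\ell$ with $m(\ell)\ne0$ and $w(\ell)<1$ has $m(\ell)>0$ and $\ell_i>0$, and if $\sum_{w(\ell)<1}m(\ell)(1-w(\ell))\le1$. The third exponent is
$$\tau=\max_{1\le i\le n+1}\ \inf\{w(\un):w\text{ is $i$-admissible}\}.$$

\subsection{Construction of the leading constant}
Let $\bar W=W/\R\un$, and define $\pi:\R^S\to\bar W$ by $\pi(v)=\sum v_\nu\nu$. Its kernel has dimension $b$ and meets the open orthant. Choose Haar measures on $\ker\pi$ and $\bar W$ whose product is Lebesgue measure. Put $\psi=\iota h-w^0$, which is a function on $\bar V$, and
$$\alpha_S=\int_{\ker\pi\cap\R_+^S}e^{-|v|}dv,\qquad
\mathfrak S=\prod_p\Big(1-\frac1p\Big)^{\#S}F_p(w^0),\qquad
\mathcal I(y)=\int_{\bar W}(\chi e^{-\psi})(y+u)\,du.$$
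By \eqref{coercive} below, $\mathcal I$ is a bounded function on $V/W$. Let $\nu_p$ be independent random elements of $T$, with $\nu_p=\nu$ having probability $p^{-w^0(\nu)}/F_p(w^0)$. By the Borel--Cantelli lemma, $\sum_p\nu_p\log p$ is almost surely a finite sum in $V/W$. We set
$$C(P,\chi)=\frac{c(\A)\,\iota^{b-1}}{(b-1)!}\ \alpha_S\,\mathfrak S\ \mathbb E\Big[\mathcal I\Big(\sum_p\nu_p\log p\Big)\Big].$$
Clearly $C(P,1)>0$. The second hypothesis of \cite{Ess} says that $W=V$, and in that case $\mathcal I$ is constant.

\section{Statements of main results}
In the first three theorems $\A$, $P$ and $\chi$ are arbitrary.

\begin{Theorem}
For every $\sigma>\max(\kappa,\tau)$,
$$N_{P,\chi}(t)=\sum_{a\ge\sigma}\operatorname*{Res}_{s=a}\frac{Z_{P,\chi}(s)\,t^s}{s}+O(t^\sigma),$$
where the sum has finitely many nonzero terms. Moreover $\max(\iota',\tau)<\iota$, and for every $\eps>0$
$$N_P(t)=t^\iota Q(\log t)+O\big(t^{\max(\iota',\tau)+\eps}\big),$$
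where $Q$ has degree exactly $b-1$ and leading coefficient $C(P,1)>0$.
\end{Theorem}

The analytic statement behind it is the following.

\begin{Theorem}
The function $Z_{P,\chi}$ extends meromorphically, with moderate growth, to $\Re s>\kappa$. Its poles are values of polar decompositions, and each half-plane $\Re s\ge\kappa+\eps$ contains finitely many of them. The function $(s-\iota)^bZ_{P,\chi}(s)$ is holomorphic for $\Re s>\iota'$, and its value at $\iota$ is $\iota\,(b-1)!\,C(P,\chi)$.
\end{Theorem}

Two numbers measure how far these results could be improved.
\begin{itemize}
\item $\eta(\A,P)$ is the supremum of the $\eta\le\iota$ such that, for every weight $\chi$, the function $(s-\iota)^bZ_{P,\chi}(s)$ is holomorphic of moderate growth for $\Re s>\iota-\eta$.
\item $\theta(\A)$ is the supremum of the $\theta\le\iota$ such that the unweighted formula \eqref{manin} holds for every $P$, with an implied constant depending on $P$.
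\end{itemize}
Call $w^*\in V^*\otimes\C$ \emph{regular} if $\Re w^*\in K^\circ$, $w^*(\un)\ne\iota$, no $F_p$ vanishes at $w^*$, and no $\zeta^{m(\ell)}$ vanishes at $w^*(\ell)$. For real $w^*\in K^\circ$ the last two conditions just say that $w^*(\ell)\ne1$ whenever $m(\ell)<0$. Let $\cP(w^*)$ be the set of $\ell$ such that $\zeta^{m(\ell)}$ has a pole at $w^*(\ell)$. Finally, for $\Re w\in K^\circ$, put
$$\cG_P(w)=\int_V\exp\big(w(y)-e^{dh(y)}\big)\,dy.$$
This is positive when $w$ is real.

\begin{Theorem}
\begin{enumerate}
\item[(a)] One always has $\ \iota-\iota'\le\eta(\A,P)\le2(\iota-\iota')$.
\item[(b)] If $w^*$ is regular, $y\in\cone\cP(w^*)$ and $\max y_i\le1$, then $\eta(\A,P)\le\iota-\Re w^*(y)$.
\item[(c)] Let $w^*$ be regular, with $\Re w^*(\ell)>\frac12$ whenever $m(\ell)<0$, and with $\cG_P(w^*)\ne0$ for some $P$. Suppose that $\un$ has positive coordinates in a basis of $V$ contained in $\cP(w^*)$. Then $\theta(\A)\le\iota-\Re w^*(\un)$.
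\end{enumerate}
\end{Theorem}

We apply these results to members of the family $x_1^{a_1}\cdots x_n^{a_n}=x_{n+1}^{a_1+\dots+a_n}$ studied in \cite{Ess}. In each case below $\iota=1$.

\begin{Theorem}
\begin{enumerate}
\item[(a)] For the surface $x_1x_2x_3^{2k-2}=x_4^{2k}$ with $k\ge3$, one has $b=1$ and
$$\theta(\A)=\frac12-\frac1k.$$
\item[(b)] For the surface $x_1x_2x_3=x_4^3$,
$$\min\Big(\frac16,\frac{2-\Theta}8\Big)\le\theta(\A)\le\frac16.$$
\item[(c)] For the hypersurface $x_1\cdots x_n=x_{n+1}^n$, as $n\to\infty$,
$$\theta(\A)\sim e\cdot\min\Big(\frac43,\,2-\Theta\Big)\,n^{1-n}.$$
\end{enumerate}
\end{Theorem}

\noindent{\bf Remark 1:} All the proofs are valid whatever the value of $\Theta$. The bound $\Theta\le7/8$ is the main result of the preprint \cite{OAI}; with it, Theorem 4(b) gives the error $O(t^{55/64+\eps})$. A proof of the Riemann hypothesis has been announced in \cite{Alp}. As soon as $\Theta\le2/3$, the optimal saving is exactly $1/6$ in (b) and is asymptotic to $\frac{4e}3n^{1-n}$ in (c).

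\medskip\noindent{\bf Remark 2:} The surfaces in Theorem 4(a) have $\dim\mathcal F_0=1$, so the second part of \cite[Theorem 1]{Ess} does not apply to them.

\medskip\noindent{\bf Remark 3:} The exponent $\tau$ cannot simply be omitted from Theorem 1. Take the Segre embedding of $(\P^1)^r$ and $P=\sum X_i$. The edges of $K$ come in pairs with $\nu_j+\nu_j'=\un$, and the only other marked vector is $(\un,\Theta)$. So $\iota=2$ and $\iota'=1$, while
$$Z_{P,1}(s)=2^r\big(\zeta(s-1)/\zeta(s)-1\big)^r.$$
For $r\ge5$ this is not $O(|s|)$ on $\Re s=5/4$, so the exponent of the error is at least $5/4$. Its exact value is a problem of Dirichlet--Piltz type, which we leave open.

\section{Proofs}
We say that $w\in V^*$ \emph{dominates} a pair $(\ell,c)$ if $w(\ell)\ge c$. If $w$ dominates all the members of a decomposition, then its value is at most $w(\un)$. Note also that the set $J$ of principal members of a non-principal decomposition satisfies $\un\notin\spn J$, by linear independence.

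\subsection{Height zeta functions}

\begin{Lemma}\label{LP}
(i) Let $\mathcal J$ be a finite set of pairs $(\ell,c)\in(K\setminus\{0\})\times\R$ whose vectors generate $K$. The largest value of a decomposition with members in $\mathcal J$ equals the minimum of $w(\un)$ over the forms $w$ dominating $\mathcal J$.

(ii) We have $0\le\kappa\le\iota'<\iota$ and $\tau<\iota$.
\end{Lemma}
\begin{proof}
Part (i) is linear programming duality, since decompositions are the vertices of the polytope $\{\lambda\ge0:\sum\lambda_j\ell_j=\un\}$.

The first two inequalities in (ii) are clear. The set $w^0(\Gamma)$ is discrete, so there is $\delta\in(0,1)$ with $(1-\delta)w^0(\ell)\ge1$ for all $\ell\notin S$ with $m(\ell)\ne0$. For each $J\subset S$ with $\un\notin\spn J$, choose a form $\beta$ vanishing on $J$ with $\beta(\un)=1$. For small $\theta>0$ we have $w^0-\theta\beta\ge(1-\delta)w^0$ on $K$. This form then dominates $J$ and all non-principal marked vectors. There are finitely many $J$, so $\iota'<\iota$. In the same way $w^0-\theta y_i$ is $i$-admissible for small $\theta>0$, so $\tau<\iota$.
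\end{proof}

\begin{Lemma}\label{Euler}
Let $w'\in K^\circ$, and let $\cL\subset\Gamma\setminus\{0\}$ be a finite set containing every $\ell$ with $m(\ell)\ne0$ and $w'(\ell)\le1$. Then
$$E(w)=R(w)\prod_{\ell\in\cL}\zeta(w(\ell))^{m(\ell)},\qquad R(w)=\sum_{y\in K}r(y)e^{-w(y)},$$
where the Dirichlet series $R$ converges absolutely for $\Re w\in(1-\delta)w'+K^\circ$, for some $\delta>0$. In this region $R$ vanishes only where some $F_p$ does.
\end{Lemma}
\begin{proof}
The local factor of $R$ is $\sum a(\ell)p^{-w(\ell)}$, where
$$\sum a(\ell)X^\ell=\Big(\sum_{\nu\in T}X^\nu\Big)\prod_{\ell\in\cL}(1-X^\ell)^{m(\ell)}=\prod_{\ell\notin\cL}(1-X^\ell)^{-m(\ell)}.$$
The first expression shows that $a(\ell)$ is polynomially bounded. The second shows that $a(\ell)=0$ for $0<w'(\ell)\le1$. Since $w'(\ell)\gg|\ell|$, we get $\sum_{\ell\ne0}|a(\ell)|p^{-(1-\delta)w'(\ell)}\ll p^{-1-\delta}$ for small $\delta$.
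\end{proof}

\subsubsection{Proof of Theorem 2}
\emph{The integral.} The vector $(\max y_i)\un-y$ lies in $K$. Hence, locally uniformly in $w\in K^\circ$, there is $c_0>0$ with
\begin{equation}\label{coercive}
w(\un)h(y)-w(y)\ge c_0\|y\|_{\bar V}-O(1).
\end{equation}
So $G(w)=\int_{\bar V}\chi(y)e^{w(y)-w(\un)h(y)}dy$ is holomorphic for $\Re w\in K^\circ$. Integration by parts and \eqref{h} give
$$G(w+i\xi)\ll_N(1+\|w\|)^N(1+\|\xi\|)^{-N}\qquad(\xi\in\bar V^*),$$
locally uniformly in $\Re w$. By Fourier inversion on $\bar V$, for $\Re s$ large,
$$Z_{P,\chi}(s)=c(\A)\int_{\bar V^*}(EG)(sw^0/\iota+i\xi)\,d\xi.$$

Fix $\eps\in(0,1)$ and apply Lemma \ref{Euler} with $w'=\eps w^0$. Let $J_0$ be the multiset containing each $\ell\in\cL$ with $m(\ell)>0$ exactly $m(\ell)$ times. For $J\subset J_0$ put $\Pi_J(w)=\prod_{\ell\in J}(w(\ell)-1)$. Then $E=g/\Pi_{J_0}$, where by (A1) the function $g$ is holomorphic of moderate growth for $\Re w$ in
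$$\mathcal U=\{w\in\eps w^0+K^\circ:\ w(\ell)>\Theta\text{ for all }\ell\in\cL\text{ with }m(\ell)<0\}.$$

\emph{Partial fractions.} If $\un\in\cone J$, Carath\'eodory's theorem gives a polar decomposition $\un=\sum\lambda_j\ell_j$ with $\ell_j\in J$. If $a$ is its value and $s=w(\un)$, then
$$\frac1{\Pi_J}=\frac1{s-a}\sum_j\frac{\lambda_j}{\Pi_{J\setminus\{\ell_j\}}}.$$
Start from $J_0$ and repeat this as long as possible. We obtain a finite sum
$$Z_{P,\chi}(s)=\sum_{\un\notin\cone J}q_J(s)Z_J(s),\qquad Z_J(s)=\int_{\bar V^*}\frac{gG}{\Pi_J}(w+i\xi)\,d\xi\quad(w(\un)=s).$$
The $q_J$ are rational functions whose poles are values of polar decompositions.

A step has $a=\iota$ only if all the $\ell_j$ lie in $S$. Consider the dimension of the space of linear relations among the images of $J\cap S$ in $\bar V$. It starts at $b$, never increases, and drops by one at each such step. So $q_J$ has a pole of order at most $b$ at $\iota$, and its other poles are at most $\iota'$.

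\emph{Continuation.} By Cauchy's theorem, the integral $Z_J$ depends only on $w(\un)$ as long as $\Re w$ lies in the convex set $\mathcal U_J=\{w\in\mathcal U:w>1\text{ on }J\}$. Apply Lemma \ref{LP}(i) to the family consisting of $J$, the marked vectors of the second type in $\cL$, and the edges. It admits no polar decomposition, so it is dominated by a form $w_J$ with $w_J(\un)\le\kappa$. For $\Re s>\kappa+\eps\iota$, the point
$$w=w_J+(s-w_J(\un))\,w^0/\iota$$
has its real part in $\mathcal U_J$. Hence $Z_J$ is holomorphic of moderate growth in this half-plane. As $\eps$ is arbitrary, only the value at $\iota$ remains to be found.

\emph{The constant.} Use Lemma \ref{Euler} with $w'=w^0$ and $\cL=S$, and put $s=\iota(1+\delta)$ with $0<\delta<1$. Then
$$Z_{P,\chi}(s)=c(\A)\sum_yr(y)e^{-(1+\delta)w^0(y)}\,\Sigma_y,\qquad
\Sigma_y=\sum_{x\in\N^S}\frac{(\chi e^{-(1+\delta)\psi})(y+\pi(\log x))}{\prod_\nu x_\nu^{1+\delta}}.$$
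The functions $\chi$ and $\psi$ are Lipschitz. Comparing each term with the integral over $\prod[x_\nu,x_\nu+1]$ gives
$$\Sigma_y=\int_{\R_+^S}\big(\chi(y+\pi v)+O(e^{-\min v_\nu})\big)\,e^{-\delta|v|-(1+\delta)\psi(y+\pi v)}\,dv.$$
Write $v=\varsigma(u)+v'/\delta$, where $\varsigma$ is a linear section of $\pi$, $u\in\bar W$ and $v'\in\ker\pi$. The Jacobian is $\delta^{-b}$. The integral of $e^{-|v'+\delta\varsigma(u)|}$ over $v'+\delta\varsigma(u)\ge0$ is uniformly bounded and tends to $\alpha_S$ as $\delta\to0$. With the extra factor $e^{-\min v_\nu}$ it tends to $0$. By \eqref{coercive} and dominated convergence, $\delta^b\Sigma_y$ is bounded uniformly in $y$ and tends to $\alpha_S\mathcal I(y)$. Thus
$$\lim_{s\to\iota}(s-\iota)^bZ_{P,\chi}(s)=c(\A)\,\iota^b\alpha_S\sum_yr(y)e^{-w^0(y)}\mathcal I(y).$$
Truncate the Euler product $R$ to $p\le z$. Since $\mathcal I$ is $W$-invariant, the last sum becomes
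$$\prod_{p\le z}(1-1/p)^{\#S}F_p(w^0)\cdot\mathbb E\Big[\mathcal I\Big(\sum_{p\le z}\nu_p\log p\Big)\Big].$$
Letting $z\to\infty$ finishes the proof. \qed

\subsection{Proof of Theorem 1}
A standard Tauberian theorem would lose part of the strip. We therefore smooth only slightly and estimate the difference directly. Put $L=\log t$ and $Y=t^\delta$. Choose a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$ and $\int v^j\phi(v)dv=0$ for $1\le j\le M$, and let $\Phi(v)=\int_{-\infty}^v\phi$.

\emph{The smoothed count.} We have
$$N^\flat(t):=c(\A)\int\chi(y)\Phi\big(Y(L-h(y))\big)d\mu(y)=\frac1{2\pi i}\int_{(\iota+1)}Z_{P,\chi}(s)\hat\phi(s/Y)\,t^s\frac{ds}s.$$
Choose $\sigma_1\in(\kappa,\sigma)$ such that $[\sigma_1,\sigma)$ contains no pole, and move the line to $\Re s=\sigma_1$. The new integral is $O(t^{\sigma_1}Y^A)$, with $A$ independent of $\delta$ and $M$. Replacing $\hat\phi(s/Y)$ by $1$ in the residues costs $O(t^{\iota+1}Y^{-M})$. Take $\delta$ small and then $M$ large. Then $N^\flat(t)$ equals the stated sum of residues up to $O(t^\sigma)$.

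\emph{The difference.} The function $\Delta=1_{[0,\infty)}-\Phi$ is supported in $[-1,1]$, has bounded variation, and is orthogonal to polynomials of degree less than $M$. By a partition of unity write $\chi=\sum\chi_i$, where the weight $\chi_i$ is supported in $y_i\ge\max y_j-1$. We must show that
\begin{equation}\label{diff}
\int\chi_i(y)\Delta\big(Y(L-h(y))\big)d\mu(y)\ll t^\sigma.
\end{equation}
Take an $i$-admissible $w$ with $w(\un)<\sigma$. After multiplying it by a number slightly larger than $1$, every $\ell$ with $m(\ell)\ne0$ and $w(\ell)\le1$ has $m(\ell)>0$ and $\ell_i>0$. Let $J$ be the multiset of these $\ell$, with multiplicities $m(\ell)$. By Lemma \ref{Euler}, integration against $\mu$ is summation over
\begin{equation}\label{param}
y=y'+\sum_{\ell\in J}\ell\log x_\ell,\qquad x\in\N^J,
\end{equation}
with coefficients $r(y')$. Insert smooth dyadic partitions of unity $\varpi(x_\ell/X_\ell)$, with $\varpi\in C_c^\infty(\frac12,2)$ and $X_\ell\in\{1,2,4,\dots\}$. Call a choice of $y'$ and $(X_\ell)$ a \emph{box}, and put $y^0=y'+\sum\ell\log X_\ell$. A box contributes only if $\max_jy_j^0\le L+O(1)$. Since $w\in K^\circ$, this implies
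\begin{equation}\label{box}
\prod_\ell X_\ell^{w(\ell)}\ll t^{w(\un)}e^{-w(y')},\qquad X_\ell\ll t.
\end{equation}

Fix all the variables except one, $x=x_\ell$, for which $X=X_\ell$ is largest. As $h(y)$ increases with $x$, the summand has total variation $O(1)$. So the sum over $x$ equals the integral up to $O(1)$.

Unless the summand vanishes identically, \eqref{h} and $\ell_i>0$ give $x\,\partial h/\partial x\gg1$ on $[X/2,2X]$. With $v=h(y)$ as variable, the integral becomes $X\int B(v)\Delta(Y(L-v))dv$, where $B$ has bounded derivatives. By Taylor's formula it is $O(XY^{-M})=O(1)$.

Apart from the coefficient $r(y')$, the box therefore contributes
$$\ll\frac{\prod X_\ell}{\max X_\ell}\le\prod X_\ell^{w(\ell)},$$
because $\sum_{\ell\in J}(1-w(\ell))\le1$. The final bound is trivially valid if $J$ is empty. By \eqref{box}, the left side of \eqref{diff} is $\ll t^{w(\un)}L^{\#J}\sum|r(y')|e^{-w(y')}\ll t^\sigma$. The remaining assertions follow from Lemma \ref{LP} and Theorem 2. \qed

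\subsection{Proof of Theorem 3}
The idea is to convolve $\mu$ with a test function whose transform cancels all the poles of $E$ except the chosen ones.

\begin{Lemma}\label{cone}
Let $\ell_1,\dots,\ell_q\in K$ be linearly independent, and let $w^*\in V^*\otimes\C$. Let $g$ be holomorphic and of rapid decay for $\Re w$ in a neighbourhood of $\Re w^*+\R_+w^0$, with $g(w^*)\ne0$. Let $F$ be a continuous function on $V$ such that
$$\hat F(w)=g(w)\Big/\prod_j(w-w^*)(\ell_j),$$
with absolute convergence, when $\Re w=\Re w^*+Aw^0$ and $A$ is large. Then there is $u\in V$ such that, for $y=\sum\lambda_j\ell_j$ with all $\lambda_j>0$,
$$|F(Ly+u)|\gg e^{L\Re w^*(y)}\qquad(L\to\infty).$$
If the $\ell_j$ span $V$, one can take $u=0$.
\end{Lemma}
\begin{proof}
Let $\varphi$ be the Schwartz function with $\hat\varphi(i\xi)=g(w^*+i\xi)$. Shifting contours gives $\hat\varphi(z)=g(w^*+z)$ for $\Re z=Aw^0$. By uniqueness of the Laplace transform,
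$$e^{-w^*(y)}F(y)=\int_{\R_+^q}\varphi\Big(y-\sum v_j\ell_j\Big)dv.$$
At the point $Ly+u$ the right side tends to $\int_{\R^q}\varphi(u-\sum v_j\ell_j)dv$. This function of $u$ is not identically zero, because $\int\varphi=g(w^*)$. It is constant if the $\ell_j$ span $V$.
\end{proof}

Let $w^*$ be regular, and let $\ell_1,\dots,\ell_q\in\cP(w^*)$ be independent. Take $\cL$ as in Lemma \ref{Euler} for $w'=\Re w^*$. Let $\Pi$ be an entire function vanishing at those $w^*(\ell_j)$ for which $m(\ell_j)<0$. Then
$$\cM(w)=\prod_{\ell\in\cL,\ m(\ell)>0}(w(\ell)-1)^{m(\ell)}\prod_{\ell\in\cL,\ m(\ell)<0}\Pi(w(\ell))^{-m(\ell)}\Big/\prod_j(w-w^*)(\ell_j)$$
is entire. With products over $\ell\in\cL$, we have
\begin{equation}\label{mult}
\cM E\prod_j(w-w^*)(\ell_j)=R\prod_{m(\ell)>0}\big((w(\ell)-1)\zeta(w(\ell))\big)^{m(\ell)}\prod_{m(\ell)<0}\Big(\frac\Pi\zeta(w(\ell))\Big)^{-m(\ell)}.
\end{equation}
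We write $D=(\partial_{\un}-\iota)^b$, where $\partial_\un$ is the derivative in the direction $\un$.

\medskip\noindent{\bf Proof of (b).}
Let $\sigma>\iota-\eta(\A,P)$. For $\phi$ smooth with support in $[-2,2]$ and $\chi\in\cB$, put
$$\Lambda_L(\phi,\chi)=e^{-\sigma L}\int\big((\partial-\iota)^b\phi\big)(L-h(y'))\,\chi(y')\,d\mu(y').$$
By Mellin inversion on the line $\Re s=\sigma$, this is bounded in $L\in\R$ for each pair $(\phi,\chi)$. By the Banach--Steinhaus theorem the bilinear forms $\Lambda_L$ are equicontinuous.

Let $f$ be smooth and supported in the unit ball of $V$. For $y\in V$ put
$$\Psi_y(v,y')=f\big(y-y'-(h(y)-h(y')-v)\un\big).$$
This is a function on $\R\times\bar V$ supported in $|v|\le1$, and its derivatives are bounded uniformly in $y$. Moreover $Df(y-y')$ is the value of $(\partial_v-\iota)^b\Psi_y$ at $v=h(y)-h(y')$. Expand $\Psi_y$ in a Fourier series in $v\in[-2,2]$ and multiply by a fixed cutoff. Equicontinuity, applied to each term, gives
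\begin{equation}\label{unif}
(\mu*Df)(y)\ll e^{\sigma h(y)}\qquad(y\in V),
\end{equation}
with a constant bounded by a fixed $C^N$ norm of $f$. Since $h$ is Lipschitz, a partition of unity extends \eqref{unif} to every smooth $f$ which, with all its derivatives, decays faster than any exponential.

We may assume that the vector $y$ in the statement is nonzero, and write $y=\sum\lambda_j\ell_j$ with independent $\ell_j\in\cP(w^*)$ and $\lambda_j>0$. Take $\Pi(z)=(z-1)\zeta(z)$. Define $f$ by $\hat f=\cM e^{\mathfrak q}$, where $\mathfrak q$ is a positive definite quadratic form on $V^*$. This transform is entire and of rapid decay, so \eqref{unif} holds for $f$. The function $F=\mu*Df$ has Laplace transform $(w(\un)-\iota)^be^{\mathfrak q}\cM E$. By \eqref{mult} and the regularity of $w^*$, Lemma \ref{cone} applies. Since $h(Ly+u)\le L+O(1)$ and $\sigma>0$, we conclude that $\sigma\ge\Re w^*(y)$. \qed

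\medskip\noindent{\bf Proof of (a).}
The lower bound is in Theorem 2. For the upper bound fix $\delta\in(\frac12,1)$. Consider the following modified finite list of pairs: $(\ell,1)$ for $\ell\in T^*$ with $w^0(\ell)<2$, and $(\ell,\delta w^0(\ell))$ for the edges of $K$. Let $\iota_\delta$ be the largest value of a non-principal decomposition from this list. Comparison with $w^0$ shows that $\iota_\delta<\iota$.

Let $J\subset S$ with $\un\notin\spn J$. By Lemma \ref{LP}(i), some $w_J$ with $w_J(\un)\le\iota_\delta$ dominates $J$ and all the non-principal pairs of the modified list. In particular $w_J\ge\delta w^0$ on $K$, so $w_J(\ell)>1$ whenever $w^0(\ell)\ge2$. By \eqref{m}, $w_J$ is regular and dominates every non-principal marked vector of \S2.3. Hence $\iota'\le\iota_\delta$.

Take a modified decomposition of value $\iota_\delta$, and write it as $\un=\sum\lambda_j\ell_j+z$, where $z$ collects the edge members. Let $J$ be its principal part. Since $w_J$ dominates all its members and $w_J(\un)\le\iota_\delta$, we must have $w_J(\ell_j)=1$ for all $j$. Part (b) with $y=\un-z$ gives
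$$\eta(\A,P)\le\iota-\sum\lambda_j=\iota-\iota_\delta+\delta w^0(z).$$
Applying $w^0$ to the decomposition gives $(1-\delta)w^0(z)\le\iota-\iota_\delta$. Therefore
$$\eta(\A,P)\le\frac{\iota-\iota_\delta}{1-\delta}\le\frac{\iota-\iota'}{1-\delta}.$$
Let $\delta\to\frac12$. \qed

\medskip\noindent{\bf Proof of (c).}
Let $\sigma>\iota-\theta(\A)$. The continuous function $\vartheta(y)=\int\exp(-e^{dh(y'-y)})d\mu(y')$ has Laplace transform $E\cG_P$. For $u\in V$, apply \eqref{manin} to $P(e^{u_1}X_1,\dots,e^{u_{n+1}}X_{n+1})$. Partial summation gives
\begin{equation}\label{theta}
\vartheta(L\un-u)=e^{\iota L}Q_u(L)+O_u(e^{\sigma L})\qquad(L\ge0),
\end{equation}
with $\deg Q_u<b$. The set of $u$ for which this holds with the implied constant and the coefficients of $Q_u$ bounded by a given integer is closed. By Baire's theorem, \eqref{theta} holds uniformly on some open ball $\mathcal O$. For $f\in C_c^\infty(\mathcal O)$, integration along lines parallel to $\un$ removes the main term and gives
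\begin{equation}\label{diag}
(\vartheta*Df)(L\un)\ll e^{\sigma L}\qquad(L\to\infty).
\end{equation}

Choose $\sigma_1\in(\frac12,1)$ smaller than every $\Re w^*(\ell)$ with $\ell\in\cL$ and $m(\ell)<0$. Let $\Pi(z)=\prod(1-z/\varrho)$, the product being over the zeros of $\zeta$ with $\Re\varrho>\sigma_1$, counted with multiplicity. By (A2), $\prod(1+|z/\varrho|)\ll\exp|z|^\alpha$ for some $\alpha<1$. The quotient $\Pi/\zeta$ is holomorphic for $\Re z>\sigma_1$ and vanishes there only at $1$. By (A1), it is $\ll(2+|z|)^{O(1)}\prod(1+|z/\varrho|)$ for $\Re z\ge\sigma_1+\eps$.

Form $\cM$ with the given basis. After increasing $\alpha<1$, we have $\cM\ll\exp\|w\|^\alpha$ everywhere. The same bound holds for \eqref{mult}, locally uniformly for $\Re w$ near $\Re w^*+\R_+w^0$. By (A4) there is $f\in C_c^\infty(\mathcal O)$ with $\hat f=\cM\hat f_0$, and Lemma \ref{cone} applies to $F=\vartheta*Df$ with $y=\un$ and $u=0$. Comparison with \eqref{diag} gives $\sigma\ge\Re w^*(\un)$. \qed

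\subsection{Proof of Theorem 4}
We identify $V$ with $\R^n$ through the first $n$ coordinates, so that $K=\R_+^n$.

\subsubsection{The surfaces $x_1x_2x_3^{2k-2}=x_4^{2k}$}
Here $\Gamma$ is defined by $\ell_1+\ell_2\equiv2\ell_3\pmod{2k}$. Every element of $T^*$ is a sum of the vectors
$$\nu=(2,0,1),\quad\nu'=(0,2,1),\quad(0,0,k),\quad(j,2k-j,0)\quad(0\le j\le2k).$$
The form $(\frac14,\frac14,\frac12)$ equals $1$ on the first two and $k/2>1$ on the others. Also $\un=\frac12(\nu+\nu')$. So $\iota=1$, $S=\{\nu,\nu'\}$ and $b=1$.

Put $w^*=(\frac{k-1}{2k},\frac1{2k},\frac1k)$, so that $w^*(\un)=\frac12+\frac1k$. This form equals $2/k$ on $\nu'$. It equals $1$ on $\nu$, $(0,2k,0)$ and $(0,0,k)$, and it exceeds $1$ on the other generators. Hence these four vectors have $m=1$, and they are the only $\ell$ with $m(\ell)\ne0$ and $w^*(\ell)\le1$.

Thus $w^*$ dominates every marked vector except $(\nu',1)$, and it is $i$-admissible for $i=2,3,4$. A non-principal decomposition omits $(\nu,1)$ or $(\nu',1)$. Using the symmetry between the first two coordinates, we get $\max(\iota',\tau)\le\frac12+\frac1k$. Conversely, Theorem 3(c) applies to $w^*$, because
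$$\un=\tfrac12\nu+\tfrac1{2k}(0,2k,0)+\tfrac1{2k}(0,0,k).$$
This proves (a). \qed

\subsubsection{The integers $m(\ell)$ for $x_1\cdots x_n=x_{n+1}^n$}
Now $n\ge3$, and $\Gamma$ is defined by the condition that $n$ divides $|\ell|$. We have $\iota=1$ and $w^0(\ell)=|\ell|/n$, which we call the \emph{degree} of $\ell$. The set $S$ consists of all the vectors of degree one other than $\un$.

We have $\sum_TX^\nu=(1-X^\un)\sum_\Gamma X^\ell$. The last sum is the Hilbert series of the Veronese ring $\mathcal R/\mathfrak a$, where $\mathcal R=\Q[z_\nu:|\nu|=n]$ and the ideal $\mathfrak a$ is generated by quadrics. Comparing coefficients gives:
\begin{itemize}
\item in degree two, $m(\ell)=-\dim\mathfrak a_\ell\le0$;
\item in degree three, $m(\ell)=\dim\ker(\mathcal R_1\otimes\mathfrak a_2\to\mathfrak a_3)_\ell\ge0$.
\end{itemize}
Let $\gamma_0=(n-1)\e_1$, and let $\gamma\ne\gamma_0$ be a nonnegative integer vector with $|\gamma|=n-1$. The matrix with rows $(z_{\gamma_0+\e_i})_{i\le3}$ and $(z_{\gamma+\e_i})_{i\le3}$ has nonzero $2\times2$ minors lying in $\mathfrak a$. Repeating its first row gives a nonzero linear syzygy. Hence
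\begin{equation}\label{syz}
m(\gamma_0+\gamma+\e_1+\e_2)<0,\qquad m(2\gamma_0+\gamma+\e_1+\e_2+\e_3)>0.
\end{equation}

\subsubsection{The cubic surface}
For $n=3$,
\begin{equation}\label{cubic}
\prod_i(1-X_i^3)\sum_{\nu\in T}X^\nu=(1-X^\un)\Big(1+X^\un+X^{2\cdot\un}+\sum_{i\ne j}X_i^2X_j\Big).
\end{equation}
Let $S'$ consist of $\un$ and the six vectors $2\e_i+\e_j$. By \eqref{cubic}, every $\ell\notin S$ with $m(\ell)\ne0$ is a sum of at least two elements of $S'$.

\emph{The exponent $\iota'$.} Up to permutation, the forms $\beta$ with $\beta(\un)=1$ that vanish on two elements of $S$ are
$$(1,0,0),\qquad(2,0,-1),\qquad(\tfrac23,\tfrac23,-\tfrac13),\qquad(\tfrac43,\tfrac13,-\tfrac23).$$
All of them have $\beta_i\le2$, and $\beta\le4$ on $S'$. Put $\theta=\min(\frac16,\frac{2-\Theta}8)$. Then $w^0-\theta\beta$ is nonnegative on $K$. It is at least $\Theta$ on sums of two elements of $S'$, and at least $1$ on longer sums. So it dominates all non-principal marked vectors, and $\iota'\le1-\theta$.

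\emph{Removing the smoothing.} Here we improve on the argument of \S4.2, whose notation we keep. Choose $\phi_0\ge0$ in $C_c^\infty(-1,1)$ with integral $1$, and let $\Phi_0$ be its primitive. Define $N^\sharp$ in the same way as $N^\flat$, with $\Phi_0$ and $t^{1/6}$ in place of $\Phi$ and $Y$, and with $\chi=1$. The count $N_P(t)$ lies between the two numbers $N^\sharp(t\pm3t^{5/6})$. As $\delta$ may be taken arbitrarily small, the lower bound in (b) will follow from
$$N^\sharp(t)-N^\flat(t)\lessapprox t^{5/6},$$
where $\lessapprox$ hides a factor $t^\eps Y^{O(1)}$.

The kernel of this difference is $\Delta_0(v)=\Phi_0(t^{1/6}v)-\Phi(Yv)$. Its transform $\hat\Delta_0(iu)$ is $O(1/|u|)$. It is $O(t^{-1/6})$ for $|u|\le Y^{1/2}$ if $M$ is large, and the range $|u|>t^{1/6}Y$ is negligible.

Use \eqref{param} with $J=S$. If $w\in K^\circ$ and $w\ge\frac12$ on $S'$, then $R$ converges absolutely at $(1+\eps)w$. By \eqref{box}, it suffices to bound each contributing box, in each range of frequencies, by
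\begin{equation}\label{goal}
\lessapprox t^{5/6-w(\un)}\prod_{\nu\in S}X_\nu^{w(\nu)},
\end{equation}
with $w$ taken from a fixed finite set of such forms. For $|u|\le Y^{1/2}$ this holds trivially with $w=w^0$.

Consider the range $\Omega\le u\le2\Omega$, where $Y^{1/2}\le\Omega\le t^{1/6}Y$. Negative $u$ are handled by conjugation. With a fixed cutoff $\omega\in C_c^\infty(\R^3)$ such that $\omega(y-y^0)=1$ on the box, put
$$\Psi(y)=\omega(y-y^0)\int_\Omega^{2\Omega}\hat\Delta_0(iu)e^{iu(L-h(y))}du.$$
Plancherel's formula in the direction $\un$ gives $\|\Psi\|_2\ll\Omega^{-1/2}$.

The bounds \eqref{h} also hold in the three coordinates of $V$. So $\partial_jh\asymp g_j:=\partial_jh(y^0)$ on the support of $\Psi$, and the higher derivatives in $y_j$ are $O(g_j)$. Repeated integration by parts in $y_j$ shows that $\hat\Psi(-i\xi)$ has negligible $L^1$ norm outside
$$\Xi=\prod_{j=1}^3\big[c_1\Omega g_j-Y^{1/8},\ c_2\Omega g_j+Y^{1/8}\big],$$
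for suitable constants $c_1,c_2>0$. Put $B_\nu(v)=\sum_x\varpi(x/X_\nu)x^{-iv}$. By Fourier inversion and the Cauchy--Schwarz inequality, the contribution of the box is, up to a negligible term,
\begin{equation}\label{CS}
\ll\Omega^{-1/2}\Big(\int_\Xi\prod_{\nu\in S}|B_\nu(\xi(\nu))|^2d\xi\Big)^{1/2}.
\end{equation}

The set $I=\{j:\Omega g_j>Y^{1/4}\}$ is nonempty, since $\sum g_j=1$. On $\Xi$ we have $\xi_j\ll Y^{1/4}$ for $j\notin I$. We also have $Y^{1/4}\ll\xi(\nu)\ll\Omega$ whenever the support of $\nu$ meets $I$. In this range, write $B_\nu$ as a Mellin integral of $\zeta$; the residue at the pole is negligible. Then (A3) gives
$$\int|B_\nu|^4\lessapprox X_\nu^2\Omega,\qquad B_\nu\lessapprox X_\nu^\sigma\Omega^{(1-\sigma)/3}\quad(\tfrac12\le\sigma\le1),\qquad B_\nu\lessapprox X_\nu^{1/4}\Omega^{1/3}.$$
The bound $B_\nu\ll X_\nu$ holds for every $\nu$.

For each $I$, up to symmetry, the table gives a form $w$ and two families of vectors. The form equals $\frac12$ on both families, and equals $1$ on the $\nu\in S$ whose support misses $I$. Each family projects to a basis of $\R^I$. Bound the other factors in \eqref{CS} pointwise with $\sigma=w(\nu)$. Treat the two families by Cauchy--Schwarz and the fourth moment. This gives $\lessapprox\Omega^a\prod X_\nu^{w(\nu)}$, where $a$ is $(\#I-1)/2$ plus the pointwise exponents.
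$$\begin{array}{c|c|c|c|c}
I&w&\text{families}&a&w(\un)+a/6\\\hline
\{1,2,3\}&(1/6,1/6,1/6)&\{300,030,003\},\ \{210,021,102\}&3/2&3/4\\
\{1,2\}&(1/6,1/6,1/3)&\{300,030\},\ \{210,120\}&5/6&29/36\\
\{1\}&(1/12,1/3,1/3)&\{210\},\ \{201\}&1/2&5/6
\end{array}$$
Each $w$ is at least $\frac12$ on $S'$, and the last column is at most $\frac56$. This proves \eqref{goal}.

\emph{Optimality.} Take $P=X_1^d+\dots+X_4^d$ with $d<\frac18$ irrational. Put
$$w^*=w^0-\tfrac{1+d}6\,(2,0,-1),\qquad\text{so that}\quad w_1^*=-\tfrac d3,\quad w^*(\un)=\tfrac{5-d}6.$$
This point lies just outside $K^\circ$, so we check that the proof of Theorem 3(c) still applies.

We have $w^*\ge(1-2d)/3>\frac14$ on $S'$. The proof of Lemma \ref{Euler}, applied to the right side of \eqref{cubic}, therefore gives the factorisation of $E$ near $w^*+\R_+w^0$, with $\cL\supset S$ and $R(w^*)>0$. If $m(\ell)<0$, then $w^*(\ell)>\frac12$, and $w^*(\ell)$ is irrational or at least $2$. Since $\zeta(-d)\ne0$, no $\zeta^{m(\ell)}$ vanishes at $w^*(\ell)$.

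Insert $\exp(-X_4^d)=1-X_4^d+O(X_4^{2d})$ in the definition of $\cG_P$. This shows that
$$d^3\cG_P(w)-\prod_i\Gamma(w_i/d)+\prod_i\Gamma(w_i/d+\tfrac13)$$
is holomorphic of moderate growth for $\min\Re w_i>-2d/3$, where $\Gamma(\cdot)$ is Euler's function. So $w_1(w_1+d/3)\cG_P(w)$ is holomorphic of moderate growth for $\Re w$ near our half-line, and it is nonzero at $w^*$.

Now insert the factor $w_1(w_1+d/3)$ in the numerator of $\cM$, and use the basis in
$$\un=\tfrac12\e_1+\tfrac13(0,3,0)+\tfrac12(1,0,2).$$
The proof of Theorem 3(c) gives $\theta(\A)\le(1+d)/6$. Letting $d\to0$ proves (b). \qed

\subsubsection{Large $n$}
\begin{Lemma}\label{bary}
Let $\nu_1=n\e_1,\nu_2,\dots,\nu_n\in S$ be a basis, and suppose that $\un=\sum\lambda_i\nu_i$ with $\lambda_i\ge0$ and $\lambda_1>0$. Then $\lambda_1\ge(2e-o(1))n^{1-n}$, uniformly as $n\to\infty$.
\end{Lemma}
\begin{proof}
For $i\ge2$ write $\nu_i=(a_i,\nu_i')$ with $\nu_i'\in\Z^{n-1}$. By Cramer's rule $\lambda_1=N_1/N_2$, where
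$$N_1=|\det(\un,\nu_2,\dots,\nu_n)|/n,\qquad N_2=|\det(\nu_2',\dots,\nu_n')|\le\prod(n-a_i).$$
The number $N_1$ is a positive integer, since every row sum is divisible by $n$. We may assume $\lambda_1\le6n^{1-n}$. Then $N_1\le6$ and $\prod(1-a_i/n)\ge\frac16$. Hence $n-a_i\ge n/6$ and $\sum a_i\le2n$.

Call $i$ \emph{simple} if $\nu_i'$ has only one nonzero coordinate. If two simple indices had the same $a_i$, the difference of their vectors would be $(n-a_i)(\e_j-\e_{j'})$. Then $n-a_i$ would divide $N_1$, which is impossible for $n>36$. So there are $O(\sqrt n)$ simple indices.

Put $q_i=\|\nu_i'\|_2/(n-a_i)\le1$. If $i$ is not simple, then $q_i\le q:=(1-2/n+2/n^2)^{1/2}$. Put $u_i=\lambda_ia_i\in[0,1]$, so that $\sum u_i=1-n\lambda_1=1-o(1)$. All coordinates of $\lambda_i\nu_i'$ are at most $1$, so $\lambda_i\|\nu_i'\|_2^2\le n-a_i$. This gives $u_iq_i^2\le a_i/(n-a_i)$, and therefore
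$$\frac{\|\nu_i'\|_2}n=\frac{q_i}{1+a_i/(n-a_i)}\le\frac{q_i}{1+u_iq_i^2}.$$
The last expression increases with $q_i\in[0,1]$. Hadamard's inequality now gives
$$\frac{N_2}{n^{n-1}}\le\frac{q^{\,n-O(\sqrt n)}}{\prod(1+u_iq^2)}\le\frac{e^{-1}+o(1)}{1+q^2\sum u_i}=\frac{1+o(1)}{2e}.$$
Since $N_1\ge1$, the lemma follows.
\end{proof}

\emph{The lower bound for $\theta(\A)$.} Write a non-principal decomposition as $\un=\sum_{\nu\in J}\lambda_\nu\nu+z$, where $J$ is its principal part. Among all nonnegative representations of $\un$ by $J$ and the vectors $n\e_i$, choose a vertex minimising the total coefficient of the latter. This total is at most $w^0(z)$, and it is positive because $\un\notin\spn J$. Complete the vectors used to a basis from $S$. Lemma \ref{bary} and symmetry give $w^0(z)\ge(2e-o(1))n^{1-n}$.

By \S4.4.2, a non-principal marked vector has $c\le\max(\frac13,\frac\Theta2)w^0(\ell)$. Hence
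$$1-\iota'\ge(2e-o(1))\min\big(\tfrac23,1-\tfrac\Theta2\big)n^{1-n}.$$
By symmetry $\sum_{\nu\in S}\nu_i=\#S$, and $2n\le\#S<4^n$. So $w^0-y_i/\#S$ is at least $w^0/2$ on $K$ and is $i$-admissible. Thus $1-\tau\ge4^{-n}$, and Theorem 1 gives the lower bound in (c).

\emph{An extremal configuration.} Let $a\in\{0,1\}$ have the parity of $n$, and put $a'=(n-2-a)/2$. Define elements of $S$ by
\begin{gather*}
\nu_2=(a+2)\e_1+a\e_2+(n-2a-3)\e_3+\e_n,\qquad\nu_3=a'\e_1+(a'+1)\e_2+(a+1)\e_3,\\
\nu_i=\e_{i-1}+(n-1)\e_i\quad(4\le i\le n-1),\qquad\nu_n=n\e_n.
\end{gather*}
They satisfy
\begin{equation}\label{chain}
n\un=\e_{n-1}+\nu_2+2\nu_3+\nu_4+\dots+\nu_{n-1}+(1-1/n)\nu_n.
\end{equation}
Their minor on the coordinates $2,\dots,n$ has absolute value $\asymp n^{n-1}$. By Cramer's rule and Hadamard's inequality, a vector $z$ of their span has coordinates $O(|z|/n)$ in the basis $(\nu_i)$.

Let $\beta$ be the form vanishing on them with $\beta(\un)=1$. Then $\beta_n=0$ and $\beta_i=n(1-n)^{n-1-i}$ for $3\le i\le n-1$, while
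$$\beta_1+\beta_2=-(1-1/n)\beta_3,\qquad2\beta_1=-a(\beta_1+\beta_2)-(n-2a-3)\beta_3.$$
After exchanging the first two coordinates if necessary,
$$\beta_1\sim-\beta_2\sim\frac{n^{n-2}}{2e},\qquad\beta_i\ll\beta_1/n\quad(i\ge3).$$
Let $\tilde\beta$ be the positive multiple of $\beta$ that maps the lattice $\Z\Gamma$ onto $\Z$. This lattice is generated by $\nu_n$ and the $\e_i-\e_1$. So the integers $\tilde\beta(\e_i-\e_1)$ generate $\Z$.

\emph{The upper bound for $\theta(\A)$.} Fix a pair $(j,\varrho)$, independent of $n$, of one of two kinds. Either $(j,\varrho)=(3,1)$, or $j=2$ and $\varrho$ is a zero of $\zeta$ with $\Re\varrho>\frac23$. In the first case put $v=2$. In the second, let $v$ be the product of the denominators of the finitely many rationals $x\in(-1,1)$ with $\zeta(1-(2-\varrho)x)=0$. None of these $x$ is an integer.

Take for $\ell$ the vector of degree $j$ in \eqref{syz}. By adding to $\gamma_0$ between $1$ and $v$ vectors $\e_i-\e_1$ with $i\ne1$, we can choose $\gamma$ so that $\tilde\beta(\ell)\equiv1\pmod v$. Then $\beta(\ell)\sim jn\beta_1$. Put
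$$w^*=w^0-(j-\varrho)\beta/\beta(\ell).$$
We have $w^*(\nu_i)=1$ and $w^*(\ell)=\varrho$, so the basis $\ell,\nu_2,\dots,\nu_n$ lies in $\cP(w^*)$. The vector $z=\e_{n-1}-n\ell/\beta(\ell)$ lies in $\ker\beta$ and has $|z|\le2$. By \eqref{chain}, $\un$ has positive coordinates in this basis for large $n$. Moreover
$$1-\Re w^*(\un)\sim2e\,(1-\Re\varrho/j)\,n^{1-n},\qquad\Re w^*\ge(\Re\varrho/j-o(1))\,w^0\ \text{ on }K.$$
In particular $\Re w^*>\frac12$ in all degrees $\ge2$. For $P=X_1+\dots+X_n+\delta X_{n+1}$, the value $\cG_P(w^*)$ tends to $\prod\Gamma(w_i^*)\ne0$ as $\delta\to0$.

It remains to show that $w^*$ is regular for large $n$. Theorem 3(c) then gives $\limsup n^{n-1}\theta(\A)\le2e(1-\Re\varrho/j)$ for every such pair, which is the upper bound in (c).

$\bullet$ Let $(j,\varrho)=(3,1)$. Then $w^*$ is real and exceeds $1$ in degrees $\ge4$, while $m\ge0$ in degrees $1$ and $3$. In degree $2$, the equation $w^*(\ell')=1$ means $2\tilde\beta(\ell')=\tilde\beta(\ell)$. This is impossible because $\tilde\beta(\ell)$ is odd.

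$\bullet$ Let $j=2$. Then $\Re w^*>1$ in degrees $\ge3$. In degree $2$ we have $m\le0$, and $w^*(\ell')$ is either $2$ or not real. For $\nu\in S$ we have $w^*(\nu)=1-(2-\varrho)x$, where $x=\tilde\beta(\nu)/\tilde\beta(\ell)\in(-1,1)$ has denominator prime to $v$. So no $\zeta^{m(\ell')}$ vanishes at $w^*(\ell')$.

For the local factors, note that $F_p(w^*)$ is a nonzero multiple of
$$\sum_{\ell'\in\Gamma\cap[0,n)^n}p^{-w^0(\ell')}\,z_p^{\tilde\beta(\ell')},\qquad z_p=p^{(2-\varrho)/\tilde\beta(\ell)}.$$
If this vanishes, then $z_p$ is algebraic, and hence so is $p^\varrho$. By (A5) this can happen for at most two primes, and they depend only on $\varrho$. For a fixed prime $p$ we use instead
$$F_p(w^*)=\frac{1-p^{-w^*(\un)}}n\sum_{\omega^n=1}\prod_{i=1}^n(1-\omega p^{-w_i^*})^{-1}.$$
For $\omega\ne1$, the ratio $|1-p^{-w_i^*}|/|1-\omega p^{-w_i^*}|$ is $O(1)$ when $i\le2$. When $i\ge3$ it is at most $\log p/|\log p+2\pi\sqrt{-1}|+o(1)$, since $w_i^*=1/n+O(n^{-2})$. So each term with $\omega\ne1$ is exponentially smaller than the term $\omega=1$, and $F_p(w^*)\ne0$ for large $n$. This completes the proof of Theorem 4. \qed

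\section*{Appendix on the classical results used}
\begin{enumerate}
\item[(A1)] For $-1\le\Re z\le2$ and $|\Im z|\ge2$,
$$\log|\zeta(z)|=\sum_{|\Im\varrho-\Im z|\le1}\log|z-\varrho|+O(\log|z|),$$
and the sum over zeros has $O(\log|z|)$ terms \cite[Theorems 9.2 and 9.6(B)]{Tit}. In particular $1/\zeta$ has moderate growth for $\Re z>\Theta$.

\item[(A2)] For $\frac12<\sigma<1$, the number of zeros with $\Re\varrho>\sigma$ and $|\Im\varrho|\le\Omega$ is $O(\Omega^{4\sigma(1-\sigma)+\eps})$ \cite[Chapter IX]{Tit}.

\item[(A3)] For $|u|\ge1$ one has $\zeta(\sigma+iu)\ll|u|^{(1-\sigma)/3+\eps}$ when $\frac12\le\sigma\le1$, and $\zeta(\frac14+iu)\ll|u|^{1/3+\eps}$. Also $\int_0^\Omega|\zeta(\frac12+iu)|^4du\ll\Omega^{1+\eps}$ \cite[Chapters V and VII]{Tit}.

\item[(A4)] Given an open ball $\mathcal O\subset V$, a number $\alpha<1$ and a point $w^*$, there is $f_0\in C_c^\infty(\mathcal O)$ with the following properties. One has $\hat f_0(w^*)\ne0$, and $\hat f_0(w)\exp\|w\|^\alpha$ has rapid decay. For every entire $\cM\ll\exp\|w\|^\alpha$, the product $\cM\hat f_0$ is the Laplace transform of an element of $C_c^\infty(\mathcal O)$. One takes $e^{w^*}$ times a nonnegative bump of Gevrey order between $1$ and $1/\alpha$, and applies the Paley--Wiener theorem \cite[\S1.3 and \S7.3]{Hor}.

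\item[(A5)] (Six exponentials theorem \cite[Chapter II]{Lang}.) If $x_1,x_2$ and $y_1,y_2,y_3$ are two $\Q$-linearly independent families of complex numbers, then some $e^{x_iy_j}$ is transcendental. We apply it to $1,\varrho$ and the logarithms of three primes.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Alp} L. Alp\"oge, Announcement of a proof of the Riemann hypothesis, 20 November 2026.
\bibitem{BT96} V. Batyrev and Yu. Tschinkel, Height zeta functions of toric varieties, J. Math. Sci. 82 (1996), 3220--3239.
\bibitem{BT98} V. Batyrev and Yu. Tschinkel, Manin's conjecture for toric varieties, J. Algebraic Geom. 7 (1998), 15--53.
\bibitem{BEL} G. Bhowmik, D. Essouabri and B. Lichtin, Meromorphic continuation of multivariable Euler products, Forum Math. 19 (2007); arXiv:math/0502508.
\bibitem{Br98} R. de la Bret\`eche, Sur le nombre de points de hauteur born\'ee d'une certaine surface cubique singuli\`ere, Ast\'erisque 251 (1998).
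\bibitem{Br01} R. de la Bret\`eche, Compter des points d'une vari\'et\'e torique, J. Number Theory 87 (2001).
\bibitem{BSD} R. de la Bret\`eche and P. Swinnerton-Dyer, Fonction z\^eta des hauteurs associ\'ee \`a une certaine surface cubique, Bull. Soc. Math. France 135 (2007).
\bibitem{BV} M. Brion and M. Vergne, Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem{CLT} A. Chambert-Loir and Yu. Tschinkel, Fonctions z\^eta des hauteurs des espaces fibr\'es, Progr. Math. 199 (2001); arXiv:math/0003013.
\bibitem{Ess} D. Essouabri, Manin's conjecture on toric varieties with different heights, arXiv:0711.1520.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Lang} S. Lang, \emph{Introduction to Transcendental Numbers}, Addison-Wesley, 1966.
\bibitem{Moe} B. Moerman, $\mathcal M$-points of bounded height on toric varieties, arXiv:2512.16746.
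\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026.
\bibitem{PS} M. Pieropan and D. Schindler, Hyperbola method on toric varieties, J. \'Ec. polytech. Math. 11 (2024), 107--157.
\bibitem{Sal} P. Salberger, Tamagawa measures on universal torsors and points of bounded height on Fano varieties, Ast\'erisque 251 (1998).
\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Yu. Tschinkel, Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces, arXiv:2612.37749.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.
\end{thebibliography}
\end{document}
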